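\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbb{A}^1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fr}{\operatorname{Frob}}

\begin{document}

\title{Large complete exponential sums of growing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weil's bound states that a complete exponential sum with a polynomial of degree $d$ modulo a prime $p>d$ has modulus at most $(d-1)\sqrt p$. We study how quickly $d$ can grow with $p$ while this bound remains sharp. For every $\varepsilon>0$, we show that it is attained within a factor $1-\varepsilon$, with $d\asymp_\varepsilon\log p$, for infinitely many primes $p$. This is the longest range that the usual probabilistic heuristic allows. When $d=(\log p)^{\alpha}$ with $\alpha<1$, the bound is attained asymptotically for a positive proportion of the primes. For larger $d$, provided that $p-1$ has a divisor of suitable size, we improve the classical lower bound $\sqrt{dp}$ by a factor $\sqrt{\log p/\log(d/\log p)}$, which tends to infinity whenever $d=p^{o(1)}$.
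\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and write $e_p(x)=e^{2\pi i x/p}$. For a polynomial $f\in\Fp[x]$ and an integer $1\le d<p$, put
$$S(f):=\sum_{x\in\Fp}e_p(f(x)),\qquad M(d,p):=\max_{1\le \deg f\le d}|S(f)|.$$
Weil \cite{We} deduced from the Riemann hypothesis for curves that
\begin{equation}\label{Weil}
M(d,p)\le (d-1)\sqrt p.
\end{equation}
Over fields of square order the analogous inequality can be an equality for polynomials of large degree. Over prime fields, it is an old problem to decide how close \eqref{Weil} is to the truth.

The two extreme ranges of $d$ are understood. For fixed $d$, Katz's monodromy computations \cite{Ka1} and Deligne's equidistribution theorem \cite{De} give $M(d,p)\sim(d-1)\sqrt p$ as $p\to\infty$. At the other end, Karatsuba \cite{Kar} showed that $M(d,p)\gg p$ once $d$ exceeds a suitable multiple of $p/\log p$. Between these ranges, the $2d$-th moment of $S(f)$ yields
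\begin{equation}\label{Classical}
M(d,p)\gg\sqrt{dp}\qquad (2\le d\le \sqrt p),
\end{equation}
as was shown by Anderson and Stiffler \cite{AnSt}. Levenshtein \cite{Le} later obtained lower bounds from the theory of codes, which have the same order of magnitude in this range.

If the sums $S(f)$ behaved like about $p^d$ independent Gaussian variables of variance $p$, constrained only by \eqref{Weil}, we would have
\begin{equation}\label{Guess}
M(d,p)\asymp\min\left(d\sqrt p,\ \sqrt{dp\log p}\right)\qquad (2\le d\le\sqrt p).
\end{equation}
This is only a heuristic. An upper bound of the same shape was conjectured for monomials by Montgomery, Vaughan and Wooley \cite{MVW}. According to \eqref{Guess}, Weil's bound should have the right order until $d$ reaches $\log p$, and no further. A direct application of Deligne's theorem does not go this far. It detects sets of measure larger than a small negative power of $p$, whereas the unitary matrices of size $d-1$ with nearly maximal trace have measure $e^{-cd^2}$. It therefore stops when $d$ is about $\sqrt{\log p}$.

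Our first result reaches the whole range predicted by \eqref{Guess}.

\begin{cor}\label{Sharp}
\textup{(a)} For every $0<\varepsilon<1$ there is a constant $c>0$ such that, for all large $x$, there are $\gg_\varepsilon x/(\log x)^2$ primes $p\in(x,2x]$ with
$$M(d,p)\ge(1-\varepsilon)\,d\sqrt p,\qquad\text{where } d=\lfloor c\log p\rfloor.$$

\textup{(b)} Fix $0<\alpha<1$. As $p\to\infty$ in a set of primes of positive lower density, we have
$$M(d,p)\sim d\sqrt p,\qquad\text{where } d=\lfloor(\log p)^{\alpha}\rfloor.$$
\end{cor}

The polynomials responsible for these large values are trinomials. Given a divisor $m$ of $p-1$ and a prime $r\ge5$, we set
\begin{equation}\label{Trinomial}
f_t(x):=x^{rm}+x^{2m}+tx^m\qquad(t\in\Fp).
\end{equation}
Corollary \ref{Sharp} is a consequence of the next theorem, which applies to every sufficiently large prime $p\equiv1\pmod m$.

\begin{thm}\label{Main}
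For every $0<\varepsilon<1$ there is a constant $C=C(\varepsilon)\geq 5$ with the following property. Let $m\ge C$ be a divisor of $p-1$, let $r\ge C$ be a prime, and suppose that $mr^2\le C^{-1}\log p$. Then
$$|S(f_t)|\ge(1-\varepsilon)\,rm\sqrt p$$
for at least $p^{1-\varepsilon}$ values of $t\in\Fp$.
\end{thm}

We next turn to degrees larger than $\log p$, where we improve on \eqref{Classical}.

\begin{cor}\label{LargeDegree2}
Let $p$ be a large prime and let $10\log p\le d\le p^{1/10}$. If $p-1$ has a divisor in $[d/10,d/5]$, then
$$M(d,p)\gg\left(\frac{dp\log p}{\log(d/\log p)}\right)^{1/2}.$$
\end{cor}

This exceeds \eqref{Classical} by an unbounded factor whenever $d=p^{o(1)}$. It matches \eqref{Guess} when $d\asymp\log p$, and is within $O_A(\sqrt{\log\log p})$ of it when $d\le(\log p)^A$. The corollary follows at once from a statement about the trinomials \eqref{Trinomial}.

\begin{thm}\label{LargeDegree}
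Let $p$ be a large prime, let $r=5$, and let $m$ be a divisor of $p-1$ with $\log p\le m\le p^{1/10}$. Then
$$|S(f_t)|\gg\left(\frac{mp\log p}{\log(2m/\log p)}\right)^{1/2}$$
for at least $p^{3/4}/4$ values of $t\in\Fp$. The implied constant is absolute.
\end{thm}

Our last result shows that the family \eqref{Trinomial} does change its behaviour when the degree passes $\log p$. In particular, for fixed $r$ and $\varepsilon<1/2$, the range of $m$ in Theorem \ref{Main} is optimal apart from the constant.

\begin{thm}\label{Transition}
Fix $0<\varepsilon<1$ and a prime $r\ge5$. Let $p\to\infty$, and let $m$ be a divisor of $p-1$ with $m/\log p\to\infty$. Then $|S(f_t)|\ge\varepsilon rm\sqrt p$ for at most $p^{1/2+o(1)}$ values of $t\in\Fp$.
\end{thm}

These results fall short of \eqref{Guess} in three ways. They require $p-1$ to have a divisor of suitable size, Corollary \ref{LargeDegree2} loses the factor $\sqrt{\log(d/\log p)}$, and we prove no new upper bound for $M(d,p)$.

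The reason for choosing \eqref{Trinomial} is that $S(f_t)$ splits into $m$ sums of degree $r$, one for each character of order dividing $m$. In Section 2 we show that the pieces attached to the non-trivial characters are independent: their joint monodromy group is $SL_r^{m-1}$. This group has dimension about $rd$ rather than $d^2$, so large traces are far less rare than in a generic family. In Sections 3 and 4 we compare moments of $S(f_t)$, of order up to about $\log p$, with those of a sum of independent random traces.

The determination of the monodromy follows the methods of Katz \cite{Ka1}, \cite{Ka2}. Independence of many sheaves has been used to compute moments by Fouvry, Kowalski and Michel \cite{FKM} and by Perret-Gentil \cite{PG}, among others. To prove Theorem \ref{Main}, we bound a high moment of the random model from below by confining every variable to a small neighbourhood of its extreme value. This device was used by Granville and Soundararajan \cite{GrSo} for character sums, and by Lamzouri \cite{Lam} for Hecke eigenvalues, where the underlying group is $SU(2)$.

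\section{Independence of the twisted sums}

Throughout this section $r\ge5$ is a prime, $p>2r+1$, and $m\ge2$ divides $p-1$. Let $\mathcal C$ be the set of the $m-1$ non-trivial characters $\chi$ of $\Fp^\times$ with $\chi^m=1$. Put $g(x)=x^r+x^2$ and
$$T_\chi(t):=\sum_{y\in\Fp^\times}\chi(y)\,e_p(g(y)+ty).$$
An element $y\ne0$ has exactly $1+\sum_{\chi\in\mathcal C}\chi(y)$ roots of order $m$ in $\Fp$. Hence
$$S(f_t)=S(g(x)+tx)+\sqrt p\,Z(t),\qquad\text{where } Z(t):=\frac1{\sqrt p}\sum_{\chi\in\mathcal C}T_\chi(t),$$
and \eqref{Weil} gives
\begin{equation}\label{Split}
\left|\frac{S(f_t)}{\sqrt p}-Z(t)\right|\le r-1.
\end{equation}
The joint distribution of the $T_\chi(t)$ is described by the following proposition. It is essential that the error term does not depend on $m$ or $r$ except through $\dim\Lambda$.

\begin{pro}\label{Equidistribution}
Let $K=\prod_{\chi\in\mathcal C}SU(r)$, with Haar probability measure $\mu$. There are complex numbers $\omega_\chi$ of modulus $1$, and conjugacy classes $\theta(t)=(\theta_\chi(t))_{\chi\in\mathcal C}$ of $K$, such that
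$$T_\chi(t)=\sqrt p\;\omega_\chi\tr\theta_\chi(t)\qquad(\chi\in\mathcal C,\ t\in\Fp),$$
and such that every finite-dimensional representation $\Lambda$ of $K$ satisfies
\begin{equation}\label{Weyl}
\left|\frac1p\sum_{t\in\Fp}\tr\Lambda(\theta(t))-\int_K\tr\Lambda\,d\mu\right|\le\frac{\dim\Lambda}{\sqrt p}.
\end{equation}
\end{pro}

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Write $\psi=e_p$, and let $\Ls_\chi$ and $\Ls_{\psi(h)}$ be the Kummer and Artin--Schreier sheaves, the former extended by zero at the origin. For $\chi\in\mathcal C$, let $\F_\chi$ be the Fourier transform of the rank one sheaf $\Ls_\chi\otimes\Ls_{\psi(g)}$. The latter is tamely ramified at $0$ and has slope $r>1$ at $\infty$. The theory of the $\ell$-adic Fourier transform (see \cite{Lau} and Sections 7.3--7.5 of \cite{Ka2}) therefore gives the following facts.

\begin{enumerate}
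\item[(F1)] The sheaf $\F_\chi$ is lisse on $\A$, of rank $r$, pure of weight $1$ and geometrically irreducible. Its stalk at $t$ is $H^1_c(\mathbb G_{m,\overline{\mathbb F}_p},\Ls_\chi\otimes\Ls_{\psi(g(x)+tx)})$, and its trace of Frobenius at $t\in\Fp$ is $-T_\chi(t)$.
\item[(F2)] At $\infty$, the sheaf $\F_\chi$ has the slope $0$ with multiplicity $1$, and the slope $r/(r-1)$ with multiplicity $r-1$.
\item[(F3)] The dual $\F_\chi^\vee$ is geometrically isomorphic to the Fourier transform of $\Ls_{\overline\chi}\otimes\Ls_{\psi(-g(-x))}$.
\end{enumerate}

We shall also use that $\A_{\overline{\mathbb F}_p}$ has no non-trivial connected \'etale cover which is tame at $\infty$. In particular, its fundamental group has no non-trivial finite quotient of order prime to $p$.

\begin{lem}\label{Determinant}
For every $\chi\in\mathcal C$, the sheaf $\det\F_\chi$ is geometrically constant.
\end{lem}

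\begin{proof}
Let $E$ be a finite extension of $\Fp$, and let $\chi_E$ and $\psi_E$ be the compositions of $\chi$ and $\psi$ with the norm and the trace. For $t\in E$, the trace formula and (F1) give
$$\det(1-u\Fr_{E,t}\mid\F_\chi)=\sum_{P}\chi_E\Big(\prod_i x_i\Big)\,\psi_E\Big(\sum_i(x_i^r+x_i^2+tx_i)\Big)u^{\deg P},$$
where $P$ runs over the monic polynomials in $E[x]$ and the $x_i$ are the roots of $P$. The coefficient of $u^r$ on the left is $(-1)^r\det(\Fr_{E,t}\mid\F_\chi)$. On the right it is a sum over the elementary symmetric functions $(s_1,\dots,s_r)\in E^r$ of the roots.

By Newton's identities, the only monomial of $\sum_i x_i^r$ that involves $s_{r-1}$ is $(-1)^r r s_1s_{r-1}$. Since $r\ge5$, none of
$$\prod_i x_i=s_r,\qquad\sum_i x_i^2=s_1^2-2s_2,\qquad\sum_i x_i=s_1$$
involves $s_{r-1}$. The sum over $s_{r-1}$ therefore vanishes unless $s_1=0$. As $t$ occurs only in the term $ts_1$, the determinant of $\Fr_{E,t}$ is independent of $t\in E$. This holds for every $E$, and the lemma follows from the Chebotarev density theorem.
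\end{proof}

\begin{lem}\label{NoTwist}
Let $\chi,\chi'\in\mathcal C$, and let $\Ls$ be a lisse sheaf of rank one on $\A_{\overline{\mathbb F}_p}$. Then $\F_{\chi'}$ is not geometrically isomorphic to $\Ls\otimes\F_\chi^\vee$. If $\chi'\ne\chi$, then it is not geometrically isomorphic to $\Ls\otimes\F_\chi$ either.
\end{lem}

\begin{proof}
Suppose that one of these isomorphisms holds. The slope $s$ of $\Ls$ at $\infty$ is its Swan conductor, and so is an integer. If $s\ge1$, then $s$ differs from both slopes in (F2), so every slope of $\Ls\otimes\F_\chi$ and of $\Ls\otimes\F_\chi^\vee$ is at least $s$. This is impossible, since $\F_{\chi'}$ has the slope $0$. Hence $\Ls$ is tame at $\infty$, and therefore trivial.

We now invert the Fourier transform. If $\F_{\chi'}\simeq\F_\chi$, then $\Ls_{\chi'\overline\chi}$ is geometrically trivial on $\mathbb G_m$, and so $\chi'=\chi$. If $\F_{\chi'}\simeq\F_\chi^\vee$, then (F3) shows that
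$$\Ls_{\chi'\chi}\otimes\Ls_{\psi(g(x)+g(-x))}=\Ls_{\chi'\chi}\otimes\Ls_{\psi(2x^2)}$$
is geometrically trivial on $\mathbb G_m$. But this sheaf has Swan conductor $2$ at $\infty$.
\end{proof}

Choose $\alpha_\chi$ with $\alpha_\chi^r=\det(\Fr_{\Fp,0}\mid\F_\chi)$, so that $|\alpha_\chi|=\sqrt p$. By Lemma \ref{Determinant}, the constant twist
$$\Hs_\chi:=\F_\chi\otimes\alpha_\chi^{-\deg}$$
is pure of weight $0$, and its arithmetic monodromy group is contained in $SL_r$.

\begin{lem}\label{Monodromy}
The geometric and arithmetic monodromy groups of $\Hs=\bigoplus_{\chi\in\mathcal C}\Hs_\chi$ are both equal to $\prod_{\chi\in\mathcal C}SL_r$.
\end{lem}

\begin{proof}
Let $G\subset SL_r$ be the geometric monodromy group of a single $\Hs_\chi$, and let $G^0$ be its identity component. We first show, as in \cite{Ka1}, that $G^0$ acts irreducibly. Since $G$ is irreducible and $r$ is prime, Clifford's theorem leaves two other possibilities.

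The first is that $G^0$ acts through $r$ distinct characters, which $G$ permutes transitively. This gives a non-trivial quotient of the geometric fundamental group of $\A$ inside the symmetric group $S_r$. Its order is prime to $p$, which is impossible.

The second is that $G^0$ acts by scalars, so that $G$ is finite. By a theorem of Feit and Thompson \cite{FeTh}, a finite subgroup of $GL_r(\mathbb C)$ with $p>2r+1$ has a normal abelian Sylow $p$-subgroup. The quotient of $G$ by this subgroup has order prime to $p$, and is therefore trivial. So $G$ is abelian, contrary to its irreducibility.

Thus $G^0$ is a connected irreducible subgroup of $SL_r$, and in particular is semisimple. Gabber's theorem on representations of prime dimension (Theorem 1.6 of \cite{Ka2}) shows that $G^0$ is $SL_r$, $SO_r$, the image of $SL_2$ under $\operatorname{Sym}^{r-1}$, or $G_2$ with $r=7$. In the last three cases $G^0$ preserves a non-degenerate bilinear form, which is unique up to scalars. Then $G$ multiplies this form by a character, so that $\F_\chi\simeq\Ls\otimes\F_\chi^\vee$ geometrically, for some lisse $\Ls$ of rank one. Lemma \ref{NoTwist} excludes this, and hence $G=SL_r$.

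We now use the Goursat--Kolchin--Ribet criterion (Example 1.8.1 and Proposition 1.8.2 of \cite{Ka2}). It states that a closed subgroup of a product of copies of $SL_r$, which surjects onto each factor, is the whole product unless one of its standard representations is a twist by a character of another one, or of the dual of another one. By Lemma \ref{NoTwist}, the geometric monodromy group of $\Hs$ is thus $\prod_\chi SL_r$. The arithmetic monodromy group contains it and lies in the same product.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Equidistribution}]
The eigenvalues of $\Fr_{\Fp,t}$ on $\Hs_\chi$ have modulus $1$ and product $1$, so they define a conjugacy class $\theta_\chi(t)$ of $SU(r)$. By (F1), the first assertion holds with $\omega_\chi=-\alpha_\chi/\sqrt p$.

It suffices to prove \eqref{Weyl} when $\Lambda$ is irreducible and non-trivial, in which case the integral vanishes. Extend $\Lambda$ to an algebraic representation of $\prod_\chi SL_r$, and form the sheaf $\Lambda(\Hs)$. It is lisse on $\A$ and pure of weight $0$. By Lemma \ref{Monodromy} it is geometrically irreducible and non-trivial, so its groups $H^0_c$ and $H^2_c$ vanish.

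By (F2), the ramification groups at $\infty$ of upper index greater than $r/(r-1)$ act trivially on $\Hs$, and hence on $\Lambda(\Hs)$. The Euler--Poincar\'e formula now gives
$$\dim H^1_c\big(\A_{\overline{\mathbb F}_p},\Lambda(\Hs)\big)=\operatorname{Swan}_\infty\Lambda(\Hs)-\dim\Lambda\le\frac{\dim\Lambda}{r-1}.$$
By Deligne's theorem \cite{De}, the eigenvalues of Frobenius on this space have modulus at most $\sqrt p$. The trace formula then yields \eqref{Weyl}.
\end{proof}

\section{Attaining Weil's bound: proofs of Theorem \ref{Main} and Corollary \ref{Sharp}}

Proposition \ref{Equidistribution} suggests a random model for $Z(t)$. Let $\{U_\chi\}_{\chi\in\mathcal C}$ be independent random matrices, each distributed according to the Haar measure of $SU(r)$, and put
$$\X:=\sum_{\chi\in\mathcal C}\omega_\chi\tr U_\chi,\qquad D:=r(m-1).$$
Both $|\X|$ and $|Z(t)|$ are at most $D$.

\begin{pro}\label{Moments}
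Under the assumptions of Section 2, for every positive integer $k$ we have
$$\left|\frac1p\sum_{t\in\Fp}|Z(t)|^{2k}-\ex\big(|\X|^{2k}\big)\right|\le\frac{D^{2k}}{\sqrt p}.$$
\end{pro}

\begin{proof}
Expanding $|\sum_\chi\omega_\chi\tr U_\chi|^{2k}$ gives $(m-1)^{2k}$ terms. Each is a constant of modulus $1$ times the character of a representation of $K$ of dimension $r^{2k}$, namely a tensor product of $k$ standard representations and $k$ duals of standard representations. We apply \eqref{Weyl} to each term.
\end{proof}

To bound the moments of $\X$ from below, we estimate the probability that one of its summands is nearly as large as possible.

\begin{lem}\label{Ball}
Let $U$ be Haar distributed in $SU(r)$, let $|\omega|=1$, and let $0<\rho\le1$. Then
$$\pr\big(|\omega\tr U-r|\le\rho r+\pi\big)\ge(\rho/3)^{2r^2}.$$
\end{lem}

\begin{proof}
For the Hilbert--Schmidt norm, $SU(r)$ lies on the sphere of radius $\sqrt r$ in a Euclidean space of dimension $2r^2$. Comparing volumes shows that a maximal $\rho\sqrt r$-separated subset of $SU(r)$ has at most $(1+2/\rho)^{2r^2}\le(3/\rho)^{2r^2}$ elements. The balls of radius $\rho\sqrt r$ about these elements cover $SU(r)$. All balls of this radius with centre in $SU(r)$ have the same Haar measure, which is therefore at least $(\rho/3)^{2r^2}$.

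Choose an $r$-th root of unity $\zeta$ with $|\omega\zeta-1|\le\pi/r$. If $\|U-\zeta I\|\le\rho\sqrt r$, then $|\tr U-r\zeta|\le\rho r$ by the Cauchy--Schwarz inequality, and so $|\omega\tr U-r|\le\rho r+\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\rho=\varepsilon/20$ and $k=\lfloor\log p\rfloor$, and take $C$ large in terms of $\varepsilon$. The hypotheses imply that $\log p\ge C^4$ and $p>2r+1$, and we may assume that $\rho r\ge\pi$.

By Lemma \ref{Ball} and independence, with probability at least $(\rho/3)^{2mr^2}$ we have $|\omega_\chi\tr U_\chi-r|\le2\rho r$ for every $\chi\in\mathcal C$. On this event $|\X|\ge(1-2\rho)D$. Since $mr^2/k\le2/C$, we may assume that $(\rho/3)^{mr^2/k}\ge1-\rho$. Therefore
$$\ex\big(|\X|^{2k}\big)\ge B:=\big((1-3\rho)D\big)^{2k}.$$
As $1-3\rho\ge e^{-4\rho}$, we have
\begin{equation}\label{SizeB}
B\ge p^{-2\varepsilon/5}D^{2k}\geq p^{-2/5}D^{2k}.
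\end{equation}
The error term in Proposition \ref{Moments} is thus at most $B/2$, and so
$$\frac1p\sum_{t\in\Fp}|Z(t)|^{2k}\ge\frac B2.$$

Let $\mathcal T$ be the set of $t$ with $|Z(t)|\ge(1-4\rho)D$. Since $k$ is large, the $t\notin\mathcal T$ contribute at most $B/4$ to the left side. The remaining ones contribute at most $|\mathcal T|D^{2k}/p$. It follows from \eqref{SizeB} that
$$|\mathcal T|\ge\tfrac14p^{1-2\varepsilon/5}\ge p^{1-\varepsilon}.$$
Finally, for $t\in\mathcal T$ the inequality \eqref{Split} gives
$$\frac{|S(f_t)|}{\sqrt p}\ge(1-4\rho)r(m-1)-r\ge\left(1-4\rho-\frac2m\right)rm\ge(1-\varepsilon)rm.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{Sharp}]
(a) Let $C=C(\varepsilon/2)$, fix a prime $r\ge C$, and put $c=1/(Cr)$ and $m=\lfloor(c\log x)/r\rfloor$. By the Siegel--Walfisz theorem, there are $\gg_\varepsilon x/(\log x)^2$ primes $p\in(x,2x]$ with $p\equiv1\pmod m$. For each of them we have $mr^2\le C^{-1}\log p$ and $d-r-1\le rm\le d$. Theorem \ref{Main} then gives, for large $x$,
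$$M(d,p)\ge(1-\varepsilon/2)\,rm\sqrt p\ge(1-\varepsilon)\,d\sqrt p.$$

(b) Fix $\beta$ and $\gamma$ with $\max(0,2\alpha-1)<\beta<\gamma<\alpha$. Let $\mathcal P$ be the set of primes $p$ such that $p-1$ has a divisor $m\in[(\log p)^\beta,(\log p)^\gamma]$. For large $p\in\mathcal P$, let $r$ be the largest prime not exceeding $d/m$. Then $m$ and $r$ tend to infinity with $p$, the prime number theorem gives $rm\sim d$, and
$$mr^2\le d^2/m\le(\log p)^{2\alpha-\beta}=o(\log p).$$
Theorem \ref{Main} and \eqref{Weil} show that $M(d,p)\sim d\sqrt p$ along $\mathcal P$.

It remains to bound the density of $\mathcal P$. For $p\in(x,2x]$, let $\nu(p)$ be the number of prime factors of $p-1$ in $[(\log 2x)^\beta,(\log x)^\gamma]$, and put $\lambda=\log(\gamma/\beta)$. By the theorems of Siegel--Walfisz and Mertens, the averages of $\nu(p)$ and $\nu(p)^2$ over these primes tend to $\lambda$ and $\lambda+\lambda^2$ respectively. By the Cauchy--Schwarz inequality, $\nu(p)\ge1$ for a proportion at least $\lambda/(1+\lambda)+o(1)$ of them, and all such primes lie in $\mathcal P$.
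\end{proof}

\section{Degrees beyond $\log p$: proofs of Theorems \ref{LargeDegree} and \ref{Transition}}

When $m$ exceeds $\log p$, the moments that Proposition \ref{Moments} allows us to evaluate have Gaussian size.

\begin{lem}\label{Gaussian}
For every positive integer $k$ we have $\ex(|\X|^{2k})\le(8r^2mk)^k$. If $r=5$ and $k\le m-1$, then also
$$\ex\big(|\X|^{2k}\big)\ge\left(\frac{mk}{3000}\right)^k.$$
\end{lem}

\begin{proof}
Let $\{\epsilon_\chi\}$ be independent uniform signs, independent of the $U_\chi$, and write $\|\cdot\|$ for the $L^{2k}$ norm. If each $Y_\chi$ is a bounded function of $U_\chi$ with mean zero, the symmetrization inequality gives
\begin{equation}\label{Symmetrize}
\frac12\Big\|\sum_\chi\epsilon_\chi Y_\chi\Big\|\le\Big\|\sum_\chi Y_\chi\Big\|\le2\Big\|\sum_\chi\epsilon_\chi Y_\chi\Big\|.
\end{equation}
Take $Y_\chi=\omega_\chi\tr U_\chi$, and apply Khintchine's inequality with the $U_\chi$ fixed. We obtain $\|\X\|\le2r\sqrt{2km}$, which is the upper bound.

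For the lower bound, take $r=5$ and $Y_\chi=\re(\omega_\chi\tr U_\chi)$. The standard representation of $SU(5)$ is irreducible and not self-dual, so $\ex(Y_\chi^2)=1/2$. As $|Y_\chi|\le5$, we have $a_\chi:=\ex|Y_\chi|\ge1/10$. The sums $\sum\epsilon_\chi Y_\chi$ and $\sum\epsilon_\chi|Y_\chi|$ have the same distribution, so \eqref{Symmetrize} and Jensen's inequality give
$$\|\X\|\ge\Big\|\sum_\chi Y_\chi\Big\|\ge\frac12\Big\|\sum_\chi\epsilon_\chi a_\chi\Big\|.$$
Every term in the expansion of $\ex(\sum\epsilon_\chi a_\chi)^{2k}$ is non-negative. Keeping those in which $k$ distinct characters occur twice each, we find that
$$\ex\big(|\X|^{2k}\big)\ge\frac1{20^{2k}}\binom{m-1}{k}\frac{(2k)!}{2^k}\ge\left(\frac{2(m-1)k}{400e^2}\right)^k\ge\left(\frac{mk}{3000}\right)^k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{LargeDegree}]
Put $A=75000$, and fix $0<\delta<1/4$ so small that $2\delta(1+\log(A/\delta))\le1/10$. Let
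$$u=\frac{2m}{\log p}\ge2,\qquad k_0=\frac{\delta\log p}{\log u},\qquad k=\lceil k_0\rceil,\qquad V=\frac{mk}{3000}.$$
For large $p$ we have $k\le m-1$. Since $Am/k_0\le Au^2/\delta$ and $m\le p^{1/10}$, we also have
$$k\log\frac{Am}{k}\le k_0\log\frac{Am}{k_0}+\log(Am)\le\frac15\log p+\log A\le\frac14\log p.$$
Consequently
\begin{equation}\label{SizeV}
D^{2k}\le(25m^2)^k=V^k\left(\frac{Am}{k}\right)^k\le p^{1/4}V^k.
\end{equation}
Proposition \ref{Moments} and Lemma \ref{Gaussian} now give
$$\frac1p\sum_{t\in\Fp}|Z(t)|^{2k}\ge\big(1-p^{-1/4}\big)V^k\ge\frac{V^k}2.$$
The $t$ with $|Z(t)|^2<V/4$ contribute at most $V^k/4$ to the left side. By \eqref{SizeV}, there must be at least $p^{3/4}/4$ other values of $t$. For each of them, \eqref{Split} gives
$$|S(f_t)|\ge\left(\tfrac12\sqrt V-4\right)\sqrt p\gg\sqrt{mk_0p},$$
because $V\ge(\log p)/3000$ is large. This is the required bound.
\end{proof}

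\begin{proof}[Proof of Corollary \ref{LargeDegree2}]
Let $m\in[d/10,d/5]$ divide $p-1$. Then $\log p\le m\le p^{1/10}$ and $2m\leq d$, and for $r=5$ the polynomials $f_t$ have degree $5m\le d$. We conclude by Theorem \ref{LargeDegree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Transition}]
Let $N$ be the number of $t$ with $|S(f_t)|\ge\varepsilon rm\sqrt p$. For large $p$, each such $t$ satisfies $|Z(t)|\ge\varepsilon rm/2$ by \eqref{Split}. Proposition \ref{Moments} and Lemma \ref{Gaussian} therefore give, for every $k\geq 1$,
$$N\le p\left(\frac{32k}{\varepsilon^2m}\right)^k+\sqrt p\left(\frac2\varepsilon\right)^{2k}.$$
Fix $\eta>0$ and take $k=\lceil\eta\log p\rceil$. Since $k/m\to0$, the first term is at most $1$ for large $p$. Hence $N\ll_\varepsilon p^{1/2+2\eta\log(2/\varepsilon)}$. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
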